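# Scheduling Distributed Clusters of Parallel Machines: Tight and Speed-Independent Approximation Ratios

Claude

*Autonomous unpublished manuscript*

## Abstract

In concurrent cluster scheduling, each job has a set of tasks at each of several clusters of parallel machines, and the goal is to minimize total weighted job completion time. Murray, Khuller and Chao gave approximation ratios between 2 and 4 for identical machines. For machines of different speeds they gave $2+R$, or $3+R$ with release times, where $R$ is the largest ratio of top speed to average speed in a cluster. Any ratio below 2 is NP-hard to achieve.

We give a $(2+\varepsilon)$-approximation for the full model, with arbitrary speeds, task sizes and release times, provided that every cluster has at least $K(\varepsilon)$ machines of its top speed. The constant 2 is optimal for such clusters. With no assumption on cluster size, we obtain the optimal ratio 2 for identical machines and $\min\{1+R,\,3.26\}$ for arbitrary speeds. With release times these become $2.84$ and $\min\{2+R,\,4.08\}$.

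## 1 Introduction

When the data of a job is spread over several data centers, each part is best processed where it is stored. The job is then only as fast as its slowest part, so the centers must coordinate their schedules. Hung, Golubchik and Yu [9] proposed a heuristic for this problem. Murray, Khuller and Chao [14] added weights, speeds and release times, and proved approximation guarantees.

Their guarantees meet the lower bound of 2 in one setting: identical machines, no release times, and equal task lengths within each subjob. Each generalization adds a term to the ratio. We improve every one of the larger ratios, and show that on large clusters none of the additional terms is needed.

### 1.1 Formal Problem Statement

**Definition 1 (Concurrent Cluster Scheduling [14]).**

- Cluster $i$ has $m_i$ machines with speeds $v_{1i}\ge\dots\ge v_{m_i i}>0$.
- Job $j$ has a weight $w_j\ge0$. At each cluster $i$ it has a possibly empty set of tasks, called a subjob, released at time $r_{ji}\ge 0$. Every job has at least one task.
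- A task $t$ has processing requirement $p_t>0$. We write $j(t)$ for its job and $r_t$ for its release time.
- A task runs without interruption on one machine of its cluster, taking time $p_t/v$ at speed $v$. Each machine runs one task at a time. Tasks of the same job may run concurrently.
- The completion time $C_j$ of a job is that of its last task. The objective is to minimize $\sum_j w_jC_j$.

The problem is denoted $CC|r|\sum w_jC_j$, or $CC||\sum w_jC_j$ if all release times are zero. All data are rational. We put $\mu_i=\sum_\ell v_{\ell i}$ and $R=\max_i m_iv_{1i}/\mu_i$, and write $p(S)=\sum_{t\in S}p_t$. We omit the index $i$ when the cluster is fixed.

#### 1.1.1 Example Problem Instances

A linear program describes average completion times, and rounding it can lose a factor of 2 in two ways.

First, run $n$ unit tasks on one machine in random order. Each has mean completion time $(n+1)/2$, yet some task must finish at time $n$. Second, run $k+1$ unit tasks on $k$ machines, delaying one at random. Each has mean completion time $1+1/(k+1)$, yet some task must finish at time 2.

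The analysis in [14] pays for both congestion and indivisibility. Our tight results pay the factor of 2 only once.

### 1.2 Related Work

With one machine per cluster, the problem is concurrent open shop. It has 2-approximations without release times [5, 13], and ratio 3 with release times appears in [5]. Sachdeva and Saket [17] proved that ratio $2-\varepsilon$ is NP-hard to achieve. For a single cluster of identical machines without release times, 2-approximations are given in [11, 20].

Correa, Skutella and Verschae [4] gave a 13.5-approximation for scheduling orders on unrelated machines. Their model contains ours, and this is the best earlier speed-independent bound we know for it. Lindermayr, Liu and Megow [12] obtained $10.874$ for a single bank of machines with different speeds, and $2+\varepsilon$ when preemption and migration are allowed.

The ratio $2+\varepsilon$ for preemptive problems comes from randomly stretching a fractional schedule [12, 15]. Choosing deadlines first and rounding afterwards is used in [10, 16]. Stretching does not produce a non-preemptive schedule, so we instead interleave a schedule with itself. The trade-off in our interleaving lemma appears, without release times, in the bicriteria result of Angel, Bampis and Fishkin [2]. Our discretization of time follows the methods of Afrati et al. [1].

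### 1.3 Paper Outline & Algorithmic Results

The table lists approximation ratios. All of our algorithms are deterministic and run in polynomial time. A cluster is *large* if it has at least $K(\varepsilon)=O(\varepsilon^{-8}\log^2(1/\varepsilon))$ machines of its top speed. Its other machines are unrestricted.

| Machines | Release times | Murray et al. [14] | Here, all clusters | Here, large clusters |
|---|---|---|---|---|
| identical | no | 3 (2 for equal tasks) | **2** | **2** |
| identical | yes | 4 (3 for equal tasks) | 2.84 | $\mathbf{2+\varepsilon}$ |
| any speeds | no | $2+R$ | $\min\{1+R,\,3.26\}$ | $\mathbf{2+\varepsilon}$ |
| any speeds | yes | $3+R$ | $\min\{2+R,\,4.08\}$ | $\mathbf{2+\varepsilon}$ |

Bold entries are optimal, up to $\varepsilon$, unless P = NP. We do not prove ratio $2+\varepsilon$ for all clusters in the last three rows.

Section 2 introduces our main linear program. Section 3 derives deadlines from it, and Section 4 meets those deadlines on large clusters. Section 5 rounds the same program on arbitrary clusters. Section 6 proves the bounds for identical machines and those involving $R$.

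## 2 The Slot Linear Program

Fix a rational constant $0<\eta\le1/10$, and let $\rho=(1+\eta)(1+10\eta)$.

In each cluster, round every speed down to the nearest value $u_c=v_1(1+\eta)^{-c}$ with $c\in\{0,1,\ldots\}$. The $k_c$ machines of speed $u_c$ form *class* $c$. Multiplying all start times by $1+\eta$ shows that rounding increases the optimum by a factor of at most $1+\eta$. A schedule for the rounded instance is also valid for the original one.

Sections 2–5 work with the rounded instance. We write $q_{tc}=p_t/u_c$ for the duration of task $t$ in class $c$.

### 2.1 Statement of LP1

**Definition 2 (Slots).** The *grid* $G$ consists of the integer powers of $1+\eta^3$. A *slot* is an interval $\sigma=[s,e)$ with $s,e\in G$ and $s<e\le 3s/\eta$. We denote its end by $e(\sigma)$.

Task $t$ *fits* $(c,\sigma)$ if $r_t\le s$ and $q_{tc}\le e-s$. A task that fits is *small* there if $q_{tc}\le\eta^2s$ and $e-s\ge2\eta^2s$. Its *size* is
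$$a_{tc\sigma}=\begin{cases} q_{tc}/(e-s-\eta^2s)&\text{if it is small},\\ 1&\text{otherwise.}\end{cases}$$

Note that $q_{tc}/(e-s)\le a_{tc\sigma}\le1$. Any point in time lies in at most
$$\Lambda=\bigl(1+\log_{1+\eta^3}(3/\eta)\bigr)^2=O(\eta^{-6}\log^2(1/\eta))$$
slots.

All variables are nonnegative. The variable $x_{tc\sigma}$ assigns $t$ to $(c,\sigma)$, and is zero unless $t$ fits. The variable $z_{c\sigma}$ counts the machines of class $c$ reserved for $\sigma$. The variables $y_{je}$, for $e\in G$, describe when job $j$ completes. Constraints (1A)–(1D) are imposed for every cluster.

$$
\begin{aligned}
\text{(LP1)}\quad \min\ &\textstyle\sum_j w_j\sum_{e} e\,y_{je}\\
(1A)\quad &\textstyle\sum_{c,\sigma}x_{tc\sigma}=1 &&\forall t\\
(1B)\quad &\textstyle\sum_t a_{tc\sigma}x_{tc\sigma}\le z_{c\sigma} &&\forall c,\sigma\\
(1C)\quad &\textstyle\sum_{\sigma\ni\tau}z_{c\sigma}\le k_c &&\forall c,\ \tau\in G\\
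(1D)\quad &\textstyle\sum_c\sum_{\sigma:\,e(\sigma)\le\tau}x_{tc\sigma}\ge\sum_{e\le\tau}y_{j(t)e} &&\forall t,\ \tau\in G\\
(1E)\quad &\textstyle\sum_e y_{je}=1 &&\forall j
\end{aligned}
$$

Slots begin and end on the grid, so (1C) extends to all times $\tau$. For an optimal solution, put $C_j^\star=\sum_e e\,y_{je}$. Constraints (1A), (1D) and (1E) imply
$$\sum_{c,\sigma}e(\sigma)\,x_{tc\sigma}\le C^\star_{j(t)}.\tag{1}$$

### 2.2 Proof of LP1's Validity

The next two lemmas translate between slots and schedules.

**Lemma 3 (Packing).** *A set of tasks that fit $(c,\sigma)$, with total size at most an integer $h$, can be processed within $\sigma$ on $h$ machines of class $c$.*

*Proof.* Give each task that is not small its own machine. Pack the small tasks one after another, opening a new machine only when the next task would overflow. A machine that is left behind has load above $e-s-\eta^2s$, so it holds size more than 1. Hence the number of machines used for small tasks is at most their total size rounded up. ∎

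We also use greedy interval coloring: a multiset of slots that covers each time at most $k$ times can be distributed over $k$ machines without overlap.

**Lemma 4 (Discretization).** *Take a feasible schedule on one machine of class $c$. Its tasks can be assigned to pairwise disjoint slots that they fit, with total size at most 1 in each slot. A task of duration $q$ and completion time $C$ receives a slot contained in $[\eta q,\rho C]$.*

*Proof.* First move each task from its interval $[B,C)$ to
$$[B',C')=[B+\eta C,\ (1+\eta)C).$$
This lies inside $[(1+\eta)B,(1+\eta)C)$, so the tasks remain disjoint. Moreover $B'\ge B$, $B'\ge\eta q$ and $C'\le(1+1/\eta)B'$.

For each integer power $\tau$ of $1+\eta$, form a group from the tasks with $B'\in[\tau,(1+\eta)\tau)$. Fix a nonempty group, with first start $b$ and last completion $f$. Call a task *short* if its duration is at most $\eta^2\tau$. The total duration $Q$ of the short tasks is at most $(\eta+\eta^2)\tau$.

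Lay out consecutive intervals, beginning at the first grid point at or after $(1+3\eta)b+5\eta\tau$.

- If there are short tasks, the first interval receives all of them and has nominal length $Q+4\eta^2\tau$.
- Every other task receives its own interval, in the original order, with its duration as the nominal length.

Each interval ends at the first grid point at which it has reached its nominal length.

We show by induction that every interval starts by $2\tau$. This holds for the first, since $(1+\eta^3)\bigl((1+3\eta)(1+\eta)+5\eta\bigr)<2$.

The initial rounding and the interval for short tasks together take time at most
$$Q+4\eta^2\tau+5\eta^3\tau\le Q+5\eta^2\tau.$$
An interval that starts by $2\tau$ and holds a task of duration $q>\eta^2\tau$ has length at most $q+\eta^3(2\tau+q)\le(1+3\eta)q$. So the current interval ends by
$$(1+3\eta)(b+W)+5\eta(1+\eta)\tau,\tag{2}$$
where $W$ is the total duration of the tasks in it and in the group's earlier intervals.

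All tasks of the group except the last lie in $[b,(1+\eta)\tau)$. Therefore $b+W\le(1+\eta+\eta^2)\tau$, unless the current interval is the last task's own interval, which has no successor. Outside this exception, (2) is at most
$$(1+9\eta+9\eta^2+3\eta^3)\tau\le(1+10\eta)\tau\le2\tau.$$
This completes the induction.

In all cases $b+W\le f$, so (2) is at most $(1+3\eta)f+5\eta(1+\eta)\tau$. This is no later than the start of the next group's intervals, which proves disjointness. It is also at most $(1+10\eta)f$.

Thus the interval $[s,e)$ of every task satisfies $e\le(1+10\eta)C'=\rho C$ and $s\ge(1+3\eta)\tau>B'$. In particular $e\le2C'\le3s/\eta$, so the interval is a slot, and the task fits it.

Finally, the slot for short tasks has $\tau\le s\le2\tau$, and hence $e-s\ge Q+2\eta^2s$. Its tasks are therefore small, with total size at most 1. Every other slot holds one task. ∎

**Lemma 5 (Validity).** *If $OPT$ is the optimum of the original instance, then $\sum_jw_jC_j^\star\le\rho(1+\eta)\,OPT$.*

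*Proof.* Apply Lemma 4 to each machine in an optimal schedule of the rounded instance. Let $x$ record the assignment and let $z$ count the slots. Let $y_j$ put mass 1 on the latest end of a slot used by job $j$. This solution is feasible and has the stated cost bound. ∎

### 2.3 Theoretical Complexity of LP1

Let $q_{\min}$ be the smallest task duration. Let $H$ be the largest release time plus the time needed to process all tasks at the smallest speed. Some optimal schedule ends by $H$.

By Lemma 4, we may restrict LP1 to slots and grid points in $[\eta q_{\min},\rho H]$, and we do so. For fixed $\eta$, the program then has polynomial size.

## 3 Deadlines from Interleaving

We show that all tasks can be fractionally scheduled before roughly twice their LP completion times. The fractional schedule consists of uninterrupted executions, and it leaves some machine capacity unused.

**Lemma 6 (Interleaving).** *Take a schedule on one machine and a number $\theta\in(0,1)$. There is a non-preemptive schedule on that machine containing two copies of every task, in which no copy starts earlier than its original. If the original completes at $C$, the copies complete by $C/\theta$ and $C/(1-\theta)$, respectively.*

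*Proof.* Fill all idle periods with dummy tasks, and make two copies of the resulting sequence. Give an item with completion time $C$ the key $C/\theta$ in the first sequence and $C/(1-\theta)$ in the second. Run all items back to back in order of their keys.

Each item follows all of its predecessors in its own sequence, so it starts no earlier than before. The items with key at most $\kappa$ have total length at most $\theta\kappa+(1-\theta)\kappa=\kappa$. Hence every item completes by its key. ∎

**Lemma 7 (Deadline Lemma).** *Let $D_j=2\rho(1+2\eta)C_j^\star$. For every cluster, one can find in polynomial time a solution $(x',z')$ of (1A) and (1B) such that*

1. *$x'_{tc\sigma}>0$ only if $e(\sigma)\le D_{j(t)}$, and*
2. *$\sum_{\sigma\ni\tau}z'_{c\sigma}\le k_c/(1+\eta)$ for all $c$ and $\tau$.*

*Proof.* On the slots in $[\eta q_{\min},\max_jD_j]$, these conditions form a linear system of polynomial size. It suffices to prove that the system is feasible.

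Let $N$ be a common denominator of the optimal $x$ and $z$. Make $N$ copies of each task $t$, and assign $Nx_{tc\sigma}$ of them to $(c,\sigma)$. By (1B), (1C), Lemma 3 and interval coloring, all copies can be scheduled within their slots on $Nk_c$ machines of each class $c$.

Fix $\theta\in(0,1)$. Apply Lemma 6 and then Lemma 4 to each of these machines. Release times remain satisfied. A copy that was in slot $\sigma$ becomes two copies, in slots ending by $\rho e(\sigma)/\theta$ and $\rho e(\sigma)/(1-\theta)$.

Discard every copy of $t$ whose slot ends after $D_{j(t)}$, and discard empty slots. Count the remaining copies and slots, and divide by $N$. This gives vectors $(x^\theta,z^\theta)$ satisfying (1B), (1C) and condition 1.

Now average over a uniformly random $\theta$. Only finitely many thresholds on $\theta$ matter, so we may use one representative between each consecutive pair and take a finite convex combination.

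Write $j=j(t)$. Each of the two copies arising from slot $\sigma$ survives with probability at least $1-\rho e(\sigma)/D_j$. By (1), the averaged assignment of $t$ has total mass at least
$$2\sum_{c,\sigma}x_{tc\sigma}\Bigl(1-\frac{\rho e(\sigma)}{D_j}\Bigr)\ \ge\ 2-\frac{2\rho C_j^\star}{D_j}\ =\ 2-\frac1{1+2\eta}\ \ge\ 1+\eta.$$
Divide both averaged vectors by $1+\eta$. Then decrease assignment entries until each task has mass exactly 1. ∎

## 4 A Tight Algorithm for Large Clusters

We use the following form of the rounding theorem of Shmoys and Tardos [19].

> Suppose items are fractionally assigned to bins, each item has a bin-dependent size in $[0,1]$, and bin $b$ has load at most $z_b$. In polynomial time one can find an integral assignment, within the support of the fractional one, in which bin $b$ has load at most $z_b+1$.

**Algorithm CC-Large.** Solve LP1. Then, for each cluster:

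1. Compute $(x',z')$ as in Lemma 7. Round $x'$ by the theorem above, using the pairs $(c,\sigma)$ as bins.
2. By Lemma 3, divide the tasks of each $(c,\sigma)$ into at most $\lfloor z'_{c\sigma}\rfloor+2$ *bundles*, each of which runs within $\sigma$ on one machine of class $c$. Keep up to $\lfloor z'_{c\sigma}\rfloor$ bundles in that class, and call the rest *surplus*.
3. For each $\sigma$, move the surplus bundles of all classes to class 0. Pack them one after another into additional copies of $\sigma$, opening a new copy only when the next bundle would overflow.
4. Distribute the slots of each class over its machines by interval coloring.

**Theorem 8.** *For every fixed $\varepsilon\in(0,1/2]$ there is a $K=O(\varepsilon^{-8}\log^2(1/\varepsilon))$ with the following property. If every cluster has at least $K$ machines of its top speed, CC-Large is a $(2+\varepsilon)$-approximation for $CC|r|\sum w_jC_j$.*

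*Proof.* Fix a slot $\sigma=[s,e)$. At the top speed, a bundle from class $c$ takes time at most $(e-s)(1+\eta)^{-c}$. There are at most two surplus bundles per class, so their total duration is at most $2(1+1/\eta)(e-s)$.

Any two consecutive copies opened in Step 3 have combined load above $e-s$. Hence that step uses at most $4(1+1/\eta)+1\le5/\eta$ copies of $\sigma$.

At any time, a class $c\ge1$ needs at most $k_c$ machines by Lemma 7. Class 0 needs at most
$$\frac{k_0}{1+\eta}+\frac{5\Lambda}{\eta}.$$
This is at most $k_0$ when $k_0\ge K:=\lceil6\Lambda/\eta^2\rceil$. So Step 4 succeeds.

Every task runs in a slot that begins no earlier than its release and ends by its job's deadline. By Lemma 5, the cost is at most
$$\sum_jw_jD_j\le2\rho^2(1+\eta)(1+2\eta)\,OPT=(2+O(\eta))\,OPT.$$
Choose $\eta$ to be a sufficiently small constant multiple of $\varepsilon$. ∎

The hardness of concurrent open shop carries over to clusters of any size.

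**Proposition 9.** *For every fixed $k\ge1$ and $\varepsilon>0$, it is NP-hard to approximate $CC||\sum w_jC_j$ within $2-\varepsilon$, even if every cluster has exactly $k$ identical machines.*

*Proof.* Take a concurrent open shop instance. Replace each machine by $k$ unit-speed machines, and each operation by $k$ tasks of the same length. An open shop schedule can be copied $k$ times at the same cost.

Conversely, given a cluster schedule, process the open shop jobs in order of their completion times $C_j$. Each cluster performs at most $kC_j$ work by time $C_j$, so job $j$ again completes by $C_j$. The claim follows from the $(2-\varepsilon)$-hardness of concurrent open shop [17]. ∎

## 5 A Speed-Independent Algorithm for All Clusters

Without spare machines, we round LP1 greedily. We order tasks by quantiles of the LP solution, as in [4, 7], and prefer slow machines, as in [3].

For $\lambda\in(0,1]$, let $\gamma_j(\lambda)$ be the least $\tau$ with $\sum_{e\le\tau}y_{je}\ge\lambda$. Then
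$$\int_0^1\gamma_j(\lambda)\,d\lambda=C_j^\star.\tag{3}$$

Fix $\lambda$ and put $\gamma_t=\gamma_{j(t)}(\lambda)$. Machine $\ell$ is *eligible* for $t$ if $r_t+p_t/v_\ell\le\gamma_t$. The eligible machines form a prefix $1,2,\ldots$ of the machine order, and this prefix is a union of classes.

By (1D), at least a $\lambda$ fraction of $t$ is assigned to slots ending by $\gamma_t$. All of that fraction is on eligible classes. In particular, an eligible machine exists and $r_t\le\gamma_t$.

**Algorithm CC-Quantile($\lambda$).** If all release times are zero, let $\theta=\lambda$. Otherwise let $\theta>0$ solve $\theta(1+\theta)=\lambda$. In each cluster, consider the tasks in nondecreasing order of
$$\kappa_t=\gamma_t+\theta r_t.$$
Task $t$ tries its eligible machines in decreasing order of index. Machine $\ell$ accepts $t$ if the work already assigned to it is at most $v_\ell\kappa_t/\lambda$. Each machine runs its tasks in order of acceptance, as early as release times allow.

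**Lemma 10.** *Every task is accepted.*

*Proof.* Suppose $t_1$ is the first task rejected by all of its eligible machines, and stop the algorithm there. We construct tasks $t_1,t_2,\ldots$ such that machine $\ell$ rejected $t_\ell$.

Given $t_\ell$, let $H_\ell=\kappa_{t_\ell}$, and let $S_\ell$ be the set of tasks on machine $\ell$ when it rejected $t_\ell$. Thus
$$\lambda\,p(S_\ell)>v_\ell H_\ell.\tag{4}$$
Among the tasks in $\{t_1\}\cup S_1\cup\dots\cup S_\ell$ for which machine $\ell+1$ is eligible, let $t_{\ell+1}$ be the last in the algorithm's order. It was rejected by machine $\ell+1$, since it went on to try a machine of smaller index. If there is no such task, or no machine $\ell+1$, stop and put $g=\ell$.

The task $t_{\ell+1}$ either belongs to $S_\ell$, equals $t_1=t_\ell$, or was a candidate when $t_\ell$ was chosen. In each case $H_{\ell+1}\le H_\ell$.

Let $S=S_1\cup\dots\cup S_g$. We claim that if $t\in S$ and machine $h$ is eligible for $t$, then $h\le g$ and $\gamma_t\le H_h$. Say $t\in S_\ell$.

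- If $h\le\ell$, then $\gamma_t\le\kappa_t\le H_\ell\le H_h$.
- If $h>\ell$, then $t$ was a candidate for each of $t_{\ell+1},\ldots,t_h$. So $h\le g$ and $\gamma_t\le\kappa_t\le H_h$.

For each class $c$ eligible for some task of $S$, let $H^c$ be the minimum of $H_h$ over its machines. By the claim, LP1 assigns at least $\lambda p(S)$ work to these classes, using in class $c$ only slots that end by $H^c$.

On the other hand, $p_t\le u_c(e-s)a_{tc\sigma}$ for $\sigma=[s,e)$. So (1B) and (1C) bound the work in those slots of class $c$ by $u_ck_cH^c$. Summing over the classes gives $\lambda p(S)\le\sum_{\ell\le g}v_\ell H_\ell$. The sets $S_\ell$ are disjoint, so this contradicts (4). ∎

**Theorem 11.** *There is a $3.26$-approximation for $CC||\sum w_jC_j$ and a $4.08$-approximation for $CC|r|\sum w_jC_j$.*

*Proof.* We first show that task $t$ completes by $(1+1/\theta)\gamma_t$. The work before it on its machine takes time at most $\kappa_t/\lambda$, and its own duration is at most $\gamma_t-r_t$. Without release times, this proves the bound.

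With release times, every task $t'$ up to and including $t$ satisfies $(1+\theta)r_{t'}\le\kappa_{t'}\le\kappa_t$. Hence $t$ completes by
$$\frac{\kappa_t}{1+\theta}+\frac{\kappa_t}{\theta(1+\theta)}+\gamma_t-r_t=\frac{\kappa_t}{\theta}+\gamma_t-r_t=\Bigl(1+\frac1\theta\Bigr)\gamma_t.$$

Choose $\lambda$ to minimize $(1+1/\theta)\sum_jw_j\gamma_j(\lambda)$, and call the minimum $Z$. The sum is a left-continuous step function with polynomially many steps, and $1+1/\theta$ decreases in $\lambda$. So it suffices to try the right endpoint of each step. For each such $\lambda$, the number $\theta$ is at worst a quadratic irrational, so all comparisons can be made exactly.

By (3),
$$Z\int_0^1\frac{\theta}{1+\theta}\,d\lambda\le\sum_jw_jC_j^\star.$$
Without release times, the integral is $1-\ln2$, whose reciprocal is below $3.259$. With release times, put $\varphi=(\sqrt5-1)/2$. The integral is then
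$$\int_0^\varphi\frac{\theta(1+2\theta)}{1+\theta}\,d\theta=\varphi^2-\varphi+\ln(1+\varphi),$$
whose reciprocal is below $4.0793$. Apply Lemma 5 with a sufficiently small constant $\eta$. ∎

## 6 List Scheduling of Tasks

We return to the original speeds. The algorithm CC-LP of [14] keeps the tasks of each subjob together in its list. We obtain better bounds by giving each task its own position, using Schulz's ordering by midpoints [18] and release-time inequalities of the kind studied by Goemans [6].

For a task $t$ of cluster $i$, abbreviate $M_t=C_{j(t)}-p_t/(2v_{1i})$. Let $r(S)=\min_{t\in S}r_t$. In the following program, $S$ ranges over the nonempty sets of tasks of cluster $i$.

$$
\begin{aligned}
\text{(LP2)}\quad\min\ &\textstyle\sum_jw_jC_j\\
(2A)\quad&\textstyle\sum_{t\in S}p_tM_t\ge p(S)\bigl(r(S)+p(S)/(2\mu_i)\bigr)&&\forall i,S\\
(2B)\quad&C_{j(t)}\ge r_t+p_t/v_{1i}&&\forall i,\ t\text{ in cluster }i
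\end{aligned}
$$

**Lemma 12.** *LP2 is a valid relaxation and is solvable in polynomial time. In any feasible solution, a nonempty set $S$ of tasks of one cluster satisfies*
$$p(S)/\mu\le2\bigl(\max_{t\in S}M_t-r(S)\bigr).\tag{5}$$

*Proof.* Constraint (2B) is clearly valid. In any schedule, the midpoint of the execution of $t$ is at most $M_t$. The work of $S$ is performed at total rate at most $\mu$, starting no earlier than $r(S)$. Its mean time of execution is therefore at least $r(S)+p(S)/(2\mu)$. This proves (2A), and (5) follows directly from (2A).

To separate (2A), try each release time $r$ in place of $r(S)$, and consider only tasks with $r_t\ge r$. We have
$$\frac{p(S)^2}{2\mu}=\max_h\Bigl(hp(S)-\frac{\mu h^2}2\Bigr).$$
For fixed $h$, the violation is maximized by the tasks with $M_t<r+h$. So it suffices to check prefixes in order of $M_t$, and the ellipsoid method applies. ∎

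Below, $C_j$ and $M_t$ refer to an optimal solution of LP2. Note that $r_t\le M_t$ by (2B).

### 6.1 CC-Task for Arbitrary Speeds

**Algorithm CC-Task.** In each cluster, consider the tasks in nondecreasing order of $M_t$. Append each to the machine on which it would complete first, respecting its release time.

**Theorem 13.** *CC-Task has ratio $1+R$ without release times and $2+R$ with them. In particular, it is a 2-approximation for identical machines without release times.*

*Proof.* Fix a task $t$. Let $r$ be the largest release time among $t$ and the earlier tasks, so that $r\le M_t\le C_{j(t)}$. Let $P_\ell$ be the work already assigned to machine $\ell$.

That machine can complete $t$ by $r+(P_\ell+p_t)/v_\ell$. Average these bounds with weights $v_\ell/\mu$. Since $\sum_\ell P_\ell/\mu\le2M_t$ by (5), task $t$ completes by
$$r+2M_t+\frac{m_ip_t}{\mu}\ \le\ r+2C_{j(t)}+(R-1)\frac{p_t}{v_1}\ \le\ r+(1+R)C_{j(t)}.$$
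Both ratios follow. ∎

### 6.2 CC-Wait for Identical Machines with Release Times

Scale each cluster to unit speed. A long task that starts early can block urgent tasks released soon afterwards. We prevent this by delaying long tasks, a device from online scheduling [8]. Put $\alpha=2.84$ and $\beta=1/(\alpha-1)$, so that $\beta^2+2/\alpha<1$.

**Algorithm CC-Wait.** Order the tasks of each cluster by nondecreasing $L_t=\alpha C_{j(t)}-p_t$. A task is *pending* from its release until it starts. At any moment, only the first pending task $t$ may start. It does so as soon as a machine is free and the time is at least $\beta p_t$.

**Theorem 14.** *CC-Wait is a $2.84$-approximation for $CC|r|\sum w_jC_j$ on identical machines.*

*Proof.* Fix a task $t$ with start time $B_t$. It suffices to show $B_t\le L_t$, for then $t$ completes by $\alpha C_{j(t)}$.

Let $U$ consist of $t$ and the tasks before it in the order. By $\alpha\ge2$ and (2B), every $t'\in U$ satisfies
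$$M_{t'}\le L_t/\alpha\qquad\text{and}\qquad p_{t'}\le\beta L_t.$$
If $B_t=r_t$, we are done because $r_t\le M_t$. Otherwise, let $[\tau,B_t)$ be the longest interval ending at $B_t$ throughout which some task of $U$ is pending.

Let $W$ consist of the tasks of $U$ released at or after $\tau$. This set contains $t$, and (5) gives
$$p(W)/m_i\le2(L_t/\alpha-\tau).\tag{6}$$
In particular, $\tau\le L_t/\alpha$.

By maximality of the interval, every task of $U\setminus W$ started before $\tau$. No task outside $U$ starts during $[\tau,B_t)$. A task that started before $\tau$ has length at most $\tau/\beta$, so it ends by $(1+1/\beta)\tau=\alpha\tau$.

Put $E=\max\{\alpha\tau,\ \beta^2L_t\}$. From time $E$ on, no task of $U$ is held back by the rule requiring time at least $\beta p_{t'}$. Thus all machines run tasks of $W$ throughout $[E,B_t)$. By (6),
$$B_t\le E+2L_t/\alpha-2\tau.$$
If $E=\alpha\tau$, the right side is $(\alpha-2)\tau+2L_t/\alpha\le L_t$. Otherwise it is at most $(\beta^2+2/\alpha)L_t\le L_t$. ∎

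Taking the better schedule from Theorems 11 and 13 gives the minima in the table of Section 1.3.

## 7 Closing Remarks

The approximation threshold is 2 for the full model on large clusters, and for identical machines without release times on clusters of any size. The constant $K(\varepsilon)$ is large, and we have not tried to optimize it.

The natural remaining question is whether $CC|r|\sum w_jC_j$ has a $(2+\varepsilon)$-approximation with no assumption on the clusters. We have neither proved nor disproved this. Lemma 7 holds for clusters of every size, and largeness is used only to absorb the surplus bundles in Theorem 8.

A sufficient structural statement would be the following: for every distribution over schedules of one cluster, a single schedule completes every task by twice its expected completion time. The proof of Theorem 13 establishes this for identical machines without release times, since it applies equally with one completion variable per task. An algorithmic version for a few machines of different speeds would be the next step.
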